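# Optimal isoperimetric comparison for small volumes under an upper bound on the scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M^n,g)$ be complete, with Ricci curvature bounded below and $\sup Sc_g<n(n-1)k$. We prove that sets of small volume have at least the perimeter of balls of the same volume in the space form of curvature $k$ if and only if small geodesic balls of $M$ have uniformly almost Euclidean volume. Nardulli and Osorio Acevedo had obtained this comparison assuming bounded sectional curvature and positive injectivity radius. We also find the optimal order of the range of volumes. Both results follow from an estimate that needs only a Lipschitz bound on the metric in charts. In the borderline case we prove the comparison, with rigidity, under the condition $Sc_g+a|Rm-Rm_k|^2\le n(n-1)k$, in which the exponent $2$ is optimal. As an application, Aubin's optimal Sobolev inequalities hold on complete manifolds with bounded Ricci curvature and positive injectivity radius.

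*Key words:* isoperimetric comparison, small volumes, scalar curvature, bounded geometry, Sobolev inequalities.

*AMS subject classification:* 49Q20, 53C21, 53C42, 46E35.

## 1 Introduction

The notions used in this section are defined in Section 2. The isoperimetric profile $I_M(v)$ of a Riemannian manifold is the infimum of the perimeters of sets of volume $v$. Let $I_k$ denote the profile of the simply connected space form $\mathbb M^n_k$.

**Question 1.** Which complete manifolds with $Sc_g\le n(n-1)k$ satisfy $I_M\ge I_k$ for small volumes, and how small must the volume be?

For compact manifolds, Morgan and Johnson [MJ] proved the comparison when $Sec_g\le k$, provided that this bound is strict or that the Gauss–Bonnet–Chern integrand is suitably bounded. Druet [Dr2] showed that $Sc_g<n(n-1)k$ suffices. The noncompact case is the main theorem of [NO].

**Theorem 1.1 (Nardulli–Osorio Acevedo).** *If $M$ is complete, has bounded sectional curvature and positive injectivity radius, and $\sup Sc_g<n(n-1)k$, then $I_M(v)\ge I_k(v)$ for all small $v$.*

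There has been much progress since. For Cartan–Hadamard manifolds with $Sec_g\le k\le0$ the comparison is now known for all volumes [OAI]; see also [CGW, ADNR1, ADNR2]. Those results need an upper bound on all sectional curvatures. Under a lower Ricci bound, the leading term of $I_M$ at $0$ was determined in [APPS].

The closest work on Question 1 that we know is by Morpurgo, Nardulli and Qin [MNQ]. For bounded Ricci curvature and positive injectivity radius they prove $I_M\ge I_0\,(1-Cv^{1/n})$. The scalar curvature enters only at the next order, $v^{2/n}$, which they point out is beyond the reach of their method.

We obtain that order, with its sharp coefficient, under weaker hypotheses. Theorem 1 needs no lower curvature bound. Theorem 2 answers Question 1 completely when the Ricci curvature is bounded below and $\sup Sc_g<n(n-1)k$. Theorem 3 treats the borderline case. Theorem 4 shows that the hypotheses and ranges are sharp.

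The proofs do not use the $p$-Laplacian analysis of [Dr2, NO]. The first variation of the isoperimetric ratio of a Euclidean ball, with respect to the metric, is a positively weighted average of the scalar curvature. This is the identity behind the critical metrics of Miao and Tam [MT], and a similar pairing is used for volumes of balls in [WW]. We show that the remainder is quadratic in the $C^1$ norm of the perturbation, using the stability theorem of Fusco and Julin [FJ].

In the borderline case we follow Kleiner [Kl] and [MJ] in reducing the problem to an inequality for the mean curvature. We prove that inequality with a Gauss map built from the Cartan connection of the model space, in the radial gauge familiar from [Uh]. The reduction to small diameter adapts the concentration and truncation argument of [NO]. A penalization, in the spirit of [CL], replaces the use of limit manifolds.

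## 2 Main results

Manifolds are smooth, complete, connected, without boundary, and of dimension $n\ge2$. We write $V$ and $P$ for volume and perimeter, $B(x,t)$ for geodesic balls, $S_g=\sup Sc_g$, and $Rm_k$ for the curvature tensor of constant curvature $k$ built from $g$. The Euclidean metric is $\xi$, the Euclidean ball of radius $t$ about $0$ is $B_t$, and $\omega_n=|B_1|$. Volumes are always written as
$$v=\omega_nr^n .$$
Thus $I_0(v)=n\omega_nr^{n-1}$. With $\gamma_n=\frac1{2n(n+2)}$,
$$I_k(v)=I_0(v)\big(1-\gamma_n\,n(n-1)k\,r^2+O(k^2r^4)\big).\tag{2.1}$$
For small volumes $I_k$ is increasing and concave. The model sphere has principal curvatures $\lambda=I_k'(v)/(n-1)$, and
$$(\lambda^2+k)^{\frac{n-1}2}I_k(v)=n\omega_n.\tag{2.2}$$

**Definition 2.1.** $M$ has *$(\rho,L)$-charts* if every point is the center of a smooth chart, defined on $B_\rho$, in which $g(0)=\xi$ and $|\partial g|\le L$. It has *$C^1$ bounded geometry* if for every $L>0$ this holds for some $\rho>0$. For $0<\alpha\le1$, it has *$C^{1,\alpha}$ bounded geometry with constant $Q$* if it has $(\rho,Q\rho^\alpha)$-charts for all $\rho\le1/Q$.

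A quadratic change of coordinates makes $\partial g(0)=0$. So these last two conditions hold whenever there are uniform charts in which $\partial g$ is, respectively, equicontinuous or uniformly $\alpha$-Hölder.

**Theorem 2.2 (Anderson [An]).** *There is $\theta_n\in(0,1)$ with the following property. Suppose that $|Ric_g|\le\Lambda'$ and that*
$$\text{either } \operatorname{inj}_M\ge1/\Lambda,\quad\text{or } V(B(x,t))\ge\theta_n\omega_nt^n\ \text{ for all }x\in M,\ t\le1/\Lambda.\tag{2.3}$$
*Then every point is the center of a harmonic chart on $B_{\rho_1}$ with $g(0)=\xi$, $\frac12\xi\le g\le2\xi$ and $\|g\|_{W^{2,2n}}\le C$. Here $\rho_1$ and $C$ depend only on $n,\Lambda,\Lambda'$.*

**Definition 2.3.** For $\Lambda\ge1$, let $\mathcal R(\Lambda)$ be the class of manifolds satisfying $Ric_g\ge-\Lambda g$ and (2.3). For any $M$ set
$$\theta(M)=\liminf_{t\to0}\ \inf_{x\in M}\frac{V(B(x,t))}{\omega_nt^n}.$$

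**Theorem 1 (Small volumes under a Lipschitz bound).** *There are $\varepsilon_n,C_n>0$, depending only on $n$, such that if $M$ has $(\rho,L)$-charts and $Sc_g\le S$, then*
$$I_M(v)\ge I_0(v)\big(1-\gamma_nSr^2-C_nL^2r^2\big)\qquad\text{for } r\le\varepsilon_n\min\{\rho,L^{-1},|S|^{-1/2}\}.$$

**Theorem 2 (Small volumes under a lower Ricci bound).** *Suppose that $Ric_g$ is bounded below and $S_g<n(n-1)k$. The following are equivalent:*

1. *$I_M(v)\ge I_k(v)$ for all small $v$;*
2. *$\theta(M)=1$;*
3. *$\theta(M)>\theta_n$.*

*They hold if $\operatorname{inj}_M>0$. More precisely, let $M\in\mathcal R(\Lambda)$, $|k|\le\Lambda$, $0<\delta\le\frac12$ and $S_g\le n(n-1)k-\delta$. Then*
$$I_M(v)>I_k(v)\qquad\text{for }0<v\le c(n,\Lambda)\Big(\frac{\delta}{\log^2\delta}\Big)^{n/2}.$$

**Theorem 3 (The borderline case).** *Let $M\in\mathcal R(\Lambda)$, $|k|\le\Lambda$ and $0<a\le1$. Suppose that*
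$$Sc_g+a\,|Rm-Rm_k|^2\le n(n-1)k\quad\text{on }M.\tag{2.4}$$
*Then every set $E$ with $0<V(E)\le c(n,\Lambda)\,a^{n/2}$ satisfies $P(E)\ge I_k(V(E))$. If equality holds, then up to a null set $E$ is a smooth domain isometric to a geodesic ball of $\mathbb M^n_k$.*

Under the hypotheses of Theorem 1.1, condition (2.4) holds with $a$ comparable to the gap $\delta$. So Theorem 3 gives the strict comparison there for $v\le c\,\delta^{n/2}$.

**Corollary 1 (Expansion of the profile).** *Suppose that $S_g<\infty$ and that $M$ has $C^1$ bounded geometry, as is the case if $M\in\mathcal R(\Lambda)$. Then*
$$I_M(v)=I_0(v)\big(1-\gamma_nS_gr^2+o(r^2)\big).$$
*If $M$ has $C^{1,\alpha}$ bounded geometry with constant $Q$, and $|k|\le Q$, $0<\delta\le1$, $S_g\le n(n-1)k-\delta$, then $I_M(v)>I_k(v)$ for $0<v\le c(n,\alpha,Q)\,\delta^{n/(2\alpha)}$.*

**Corollary 2 (Non-strict curvature bounds).** *Let $M\in\mathcal R(\Lambda)$ and $|k|\le\Lambda$. Suppose that $Sec_g\le k$, or that $Ric_g\le(n-1)kg$ and the Weyl tensor vanishes, as it does when $n=3$. Then the conclusions of Theorem 3 hold for $V(E)\le c(n,\Lambda)$.*

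The case of Cartan–Hadamard manifolds with $Sec_g\le k\le0$ is in [ADNR1]. Here $k$ may have either sign.

**Corollary 3 (Optimal Sobolev inequalities).** *Suppose that $S_g<\infty$ and that $M$ has $(\rho,L)$-charts for some $\rho,L$. This holds if $Ric_g$ is bounded and $\operatorname{inj}_M>0$. Let $1<p<n$, $q=\frac{np}{n-p}$, $\beta=\min\{p,2\}$, and let $K(n,p)$ be the best Euclidean Sobolev constant. Then there is $B$ such that*
$$\|u\|_q^\beta\le K(n,p)^\beta\|\nabla u\|_p^\beta+B\|u\|_p^\beta\qquad\text{for all }u\in W^{1,p}(M).\tag{2.5}$$

This was known when $Rm$ and $\nabla Rm$ are bounded and $\operatorname{inj}_M>0$ [HV, AL]. For bounded Ricci curvature, [MNQ] proves the version with exponent $1$ and leaves larger exponents open.

**Theorem 4 (Sharpness).** *Let $n\ge3$.*

* **(a)** *There is a manifold with $(\rho,L)$-charts, $\theta(M)=1$, $Sc_g\equiv-1$ and $I_M\le I_0$. Hence the term $C_nL^2$ cannot be dropped from Theorem 1, nor the Ricci bound from Theorem 2.*
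* **(b)** *The volume ranges in Corollary 1 and Theorem 3 are optimal up to a constant factor. So is the range $\delta^{n/2}$ for bounded sectional curvature and, if $n\ge4$, the range in Theorem 2.*
* **(c)** *If the exponent $2$ in (2.4) is replaced by a larger one, there is no range of volumes depending only on $n,\Lambda,a$.*
* **(d)** *If $n\ge4$, there is a manifold with bounded Ricci curvature, $\inf_xV(B(x,1))>0$ and $\theta(M)\le\frac12$. So noncollapsing alone does not give the comparison.*

**Remark 2.4.** The 2016 version of [NO] displays an explicit range of order $\delta^{n/4}$. By (b), that formula cannot hold as stated.

**Remark 2.5.** Two matters are left open. Condition (2.4) is sufficient and has the best exponent, but it is not a characterization. We also do not know whether, when $\operatorname{inj}_M>0$, an upper bound on the sectional curvature can replace the lower Ricci bound in Theorem 2.

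## 3 Two inequalities for sets of small diameter

### 3.1 Perturbations of the Euclidean metric

We use the theorem of Fusco and Julin [FJ]. Let $E\subset\mathbb R^n$ have volume $\omega_n$, outer normal $\nu$ and deficit $\mathcal D=P_\xi(E)-n\omega_n$. Then there is a unit ball $B$, with center $y$, such that
$$|E\triangle B|^2+\int_{\partial^*E}|\nu-z|^2\,d\mathcal H^{n-1}\le C(n)\,\mathcal D,\qquad z(x):=\frac{x-y}{|x-y|}.\tag{3.1}$$

**Lemma 3.1.** *Given $R$, there are $\varepsilon,C>0$, depending only on $n$ and $R$, with the following property. Let $g=\xi+h$ be a smooth metric on $B_{R+2}$ with $\eta:=\|h\|_{C^1}\le\varepsilon$ and $Sc_g\le S$. Let $E\subset B_R$ satisfy $|E|=\omega_n$, $V_g(E)=v=\omega_nr^n$ and $P_g(E)\le(1+\varepsilon)I_0(v)$. Then*
$$P_g(E)\ge I_0(v)\big(1-\gamma_nSr^2-C\eta^2\big).$$

*Proof.* All integrals and traces in this proof are Euclidean. Since $\mathcal D\le C\varepsilon$, the ball $B$ in (3.1) meets $E$, and so lies in $B_{R+2}$. Expanding the volume and area elements and using (3.1),
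$$v=\omega_n+\tfrac12\int_B\operatorname{tr}h+O(\eta\sqrt{\mathcal D}+\eta^2),$$
$$P_g(E)=n\omega_n+\mathcal D+\tfrac12\int_{\partial^*E}\big(\operatorname{tr}h-h(\nu,\nu)\big)+O(\eta^2).$$

Put $p=\operatorname{tr}h-h(z,z)$. The last integrand differs from $p\,z\cdot\nu$ by at most $C\eta|\nu-z|$. Also $|\operatorname{div}(pz)|\le C\eta/|x-y|$. The Gauss–Green formula applies to the bounded field $pz$, after cutting it off near $y$. It gives
$$\Big|\int_{\partial^*E}\big(\operatorname{tr}h-h(\nu,\nu)\big)-\int_{\partial B}p\Big|\le C\eta\sqrt{\mathcal D}+C\eta\int_{E\triangle B}\frac{dx}{|x-y|}.$$
The same formula, applied to $z$ on $E$ and on $B$, gives
$$\int_{B\setminus E}\frac{n-1}{|x-y|}-\int_{E\setminus B}\frac{n-1}{|x-y|}=\frac12\int_{\partial^*E}|\nu-z|^2-\mathcal D.$$
Since $|x-y|\ge1$ outside $B$, this and (3.1) show that $\int_{E\triangle B}|x-y|^{-1}\le C\sqrt{\mathcal D}$. Now $I_0'(\omega_n)=n-1$ and $\mathcal D-C\eta\sqrt{\mathcal D}\ge-C'\eta^2$. Therefore
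$$P_g(E)-I_0(v)\ge\frac12\Big(\int_{\partial B}p-(n-1)\int_B\operatorname{tr}h\Big)-C\eta^2.\tag{3.2}$$

Let $w=\frac12(1-|x-y|^2)$. Two integrations by parts give
$$\int_Bw\,(\partial_i\partial_jh_{ij}-\Delta\operatorname{tr}h)=(n-1)\int_B\operatorname{tr}h-\int_{\partial B}p.$$
On the other hand,
$$Sc_g=(g^{il}g^{jm}-g^{ij}g^{lm})\,\partial_i\partial_jg_{lm}+O(|\partial g|^2).$$
As $w=0$ on $\partial B$, one integration by parts shows that replacing the coefficients here by their Euclidean values changes $\int_Bw\,Sc_g$ by $O(\eta^2)$. Hence
$$\int_Bw\,Sc_g=(n-1)\int_B\operatorname{tr}h-\int_{\partial B}p+O(\eta^2).$$

Let $\bar S$ be the average of $Sc_g$ over $B$ with weight $w$. Then $\bar S\le S$, and the last formula gives $\bar S=O(\eta)$. Since $\frac12\int_Bw=n\omega_n\gamma_n$, inequality (3.2) becomes
$$P_g(E)-I_0(v)\ge-n\omega_n\gamma_n\bar S-C\eta^2.$$
Finally $I_0(v)r^2=n\omega_n+O(\eta)$, so $n\omega_n\bar S=I_0(v)r^2\bar S+O(\eta^2)$. The lemma follows. ∎

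### 3.2 An inequality for the mean curvature

In the borderline case the error must be controlled by the curvature inside the set itself. We write $A=\nabla\nu$ for the shape operator with respect to the outer normal, and $H=\operatorname{tr}A$.

**Proposition 3.2.** *There are $\varepsilon,C>0$, depending only on $n$, with the following property. Let $\Omega\subset\mathbb R^n$ be bounded by a smooth hypersurface*
$$\Sigma=\{(1+u(z))z:\ |z|=1\},\qquad\|u\|_{C^2}\le\varepsilon.$$
*Let $g$ be a smooth metric on $B_2$ with $\|g-\xi\|_{C^1}\le\varepsilon$. Let $|k|\le\varepsilon^2$ and $|\lambda-1|\le\varepsilon$, and put*
$$\kappa=\lambda^2+k,\qquad F=Rm-Rm_k,\qquad U=\lambda\,\mathrm{Id}-A.$$
*Suppose that $|F|\le\varepsilon$ and $Sc_g\le n(n-1)k$ in $\Omega$, and that $H\le(n-1)\lambda$ on $\Sigma$. Then*
$$n\omega_n+\frac1{16}\int_\Sigma|U|^2+\frac14\int_\Omega\big(n(n-1)k-Sc_g\big)\le\kappa^{\frac{n-1}2}P_g(\Omega)+C\int_\Omega|F|^2.$$

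*Proof.* **Step 1: an almost parallel frame.** Write $k=\sigma\tau^2$ with $\sigma=\pm1$ and $\tau\ge0$. On $\mathcal E=T\overline\Omega\oplus\mathbb Re_0$ extend $g$ to a bilinear form by $e_0\perp T\overline\Omega$ and $\langle e_0,e_0\rangle=\sigma$. Sizes are measured in the positive norm for which $|e_0|=1$. Define a connection by
$$D_XY=\nabla_XY-\sigma\tau\langle X,Y\rangle e_0,\qquad D_Xe_0=\tau X.$$
It preserves the form. Its curvature annihilates $e_0$ and equals $F$ on tangent vectors.

The domain $\Omega$ is convex. Fix $y\in B_{1/2}$ and orthonormalize $(e_0,\partial_1,\dots,\partial_n)$ at $y$. Transport this frame with $D$ along the segments issuing from $y$. The result is a smooth orthonormal frame within $C\varepsilon$ of $(e_0,\partial_1,\dots,\partial_n)$.

Let $d$ be the flat connection for which this frame is parallel, and write $D=d+\Theta$. Then $\Theta$ is a one-form with skew-adjoint values, and $\Theta_x(x-y)=0$. Contracting $F=d\Theta+\Theta\wedge\Theta$ with $x-y$ and integrating gives, in the frame,
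$$\Theta_x(X)=\int_0^1t\,F_{y+t(x-y)}(x-y,X)\,dt.$$
Hence $|\Theta|\le C\varepsilon$. Moreover, on each ray from $y$, $|\Theta|^2$ is at most $C$ times the integral of $|F|^2$ over the part of the ray inside $\Omega$. In polar coordinates about $y$ this gives
$$\int_\Omega|\Theta|^2+\int_\Sigma|\Theta|^2\le C\int_\Omega|F|^2\,|x-y|^{1-n}\,dx.$$
Averaging over $y\in B_{1/2}$, we can choose $y$ so that
$$\int_\Omega|\Theta|^2+\int_\Sigma|\Theta|^2\le C\int_\Omega|F|^2.\tag{3.3}$$

**Step 2: the scalar curvature as a divergence.** Let $e_1,\dots,e_n$ be a local orthonormal tangent frame. Upper indices denote components in the basis $e_0,\dots,e_n$. Regard $\Theta(e_i)$ as a bivector $\Theta_i$, with
$$\Theta_i^{jl}=\langle\Theta(e_i)e_j,e_l\rangle,\qquad\Theta_i^{0l}=\sigma\langle\Theta(e_i)e_0,e_l\rangle\qquad(j,l\ge1).$$
For a section $\chi$ of $\mathcal E$ put $T_i=\Theta_i\wedge\chi$. Define a tangent vector field $Y_\chi$, independent of the tangent frame, by
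$$Y_\chi^j=\sum_{i=1}^nT_i^{ji0}=\sum_{i=1}^n\big(\Theta_i^{ji}\chi^0+\Theta_i^{i0}\chi^j+\Theta_i^{0j}\chi^i\big).$$

At a point where all $\nabla e_i$ vanish,
$$(D_{e_j}T_i)^{ji0}=e_j(T_i^{ji0})+\tau T_i^{0i0}+\tau\delta_{ij}T_i^{j00}-\sigma\tau T_i^{jij}.$$
The last three terms are zero by antisymmetry. Thus
$$\operatorname{div}Y_\chi=\tfrac12\sum_{i,j}(D_{e_j}T_i-D_{e_i}T_j)^{ji0}.$$
Suppose that $d\chi=0$ and $|\chi|\le2$. Then $D\chi=\Theta\chi$, while $D_{e_j}\Theta_i-D_{e_i}\Theta_j=F(e_j,e_i)+O(|\Theta|^2)$. Since $F$ has no $e_0$ components,
$$\operatorname{div}Y_\chi=\tfrac12\chi^0\sum_{i,j}\langle F(e_j,e_i)e_j,e_i\rangle+O(|\Theta|^2)=\tfrac12\chi^0\big(n(n-1)k-Sc_g\big)+O(|\Theta|^2).\tag{3.4}$$

**Step 3: the Gauss map.** Along $\Sigma$ take $e_n=\nu$, and let $b,c$ range over $1,\dots,n-1$. Put
$$N=\frac{\lambda\nu+\sigma\tau e_0}{\sqrt\kappa},\qquad\zeta=\frac{\lambda e_0-\tau\nu}{\sqrt\kappa}.$$
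Then $(\zeta,N,e_1,\dots,e_{n-1})$ is an orthonormal basis with $\langle\zeta,\zeta\rangle=\sigma$. For $X$ tangent to $\Sigma$,
$$D_XN=\sqrt\kappa\,X-\frac\lambda{\sqrt\kappa}UX,\qquad D_X\zeta=\frac\tau{\sqrt\kappa}UX.$$
Let $\mathcal B_{bc}=\langle\Theta(e_b)N,e_c\rangle$. Substituting in the definition of $Y$ gives
$$\langle Y_\zeta,\nu\rangle=\frac1{\sqrt\kappa}\sum_b\big(\lambda\Theta_b^{nb}+\tau\Theta_b^{0b}\big)=\operatorname{tr}\mathcal B.\tag{3.5}$$

Average over $\Sigma$ the components of $\zeta$ in the frame of Step 1. Normalize the result to get a $d$-parallel section $\chi$ with $\langle\chi,\chi\rangle=\sigma$. Then $\chi^0=1+O(\varepsilon)$ on $\Omega$, and $s:=|\zeta-\chi|\le C\varepsilon$ on $\Sigma$. Since $d\zeta=D\zeta-\Theta\zeta$, the Poincaré inequality on $\Sigma$ gives
$$\int_\Sigma s^2\le C\varepsilon^2\int_\Sigma|U|^2+C\int_\Sigma|\Theta|^2.\tag{3.6}$$

The frame identifies $\chi^\perp$ with a fixed Euclidean $n$-space. Let $N'=N-\sigma\langle N,\chi\rangle\chi$. Then $G=N'/|N'|$ maps $\Sigma$ to the unit sphere of $\chi^\perp$, where $|N'|^2:=\langle N',N'\rangle=1+O(s^2)$. Its Jacobian is
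$$JG=|N'|^{-n}\det(\chi,N,d_{e_1}N,\dots,d_{e_{n-1}}N).$$

We evaluate this in the basis $(\zeta,N,e_b)$. The $\zeta$-component of $\chi$ is $1+O(s^2)$, and its other components are $O(s)$. The vector $d_{e_b}N=D_{e_b}N-\Theta(e_b)N$ has no $N$-component, and its $\zeta$-component is $O(|\Theta|)$. The tangential components of these vectors form the matrix $\sqrt\kappa\,(\mathrm{Id}-Z)$, where
$$Z=\frac\lambda\kappa U+\frac1{\sqrt\kappa}\mathcal B=O(\varepsilon).$$
Therefore
$$JG=\kappa^{\frac{n-1}2}\det(\mathrm{Id}-Z)+O(s^2+|\Theta|^2).$$
In particular $JG>0$. So $G$ is open, hence onto, and $n\omega_n\le\int_\Sigma JG$.

**Step 4: conclusion.** We have
$$\det(\mathrm{Id}-Z)=1-\operatorname{tr}Z+\tfrac12(\operatorname{tr}Z)^2-\tfrac12\operatorname{tr}(Z^2)+O(|Z|^3).$$
The hypothesis on $H$ says that $\operatorname{tr}U\ge0$. Hence $(\operatorname{tr}Z)^2\le C\varepsilon\operatorname{tr}U+C|\Theta|^2$, and the first of these terms is absorbed by $-\frac\lambda\kappa\operatorname{tr}U$. Since $U$ is symmetric, $\operatorname{tr}(Z^2)\ge\frac12|U|^2-C|\Theta|^2$. Thus, for small $\varepsilon$,
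$$JG\le\kappa^{\frac{n-1}2}-\kappa^{\frac{n-2}2}\operatorname{tr}\mathcal B-\tfrac18|U|^2+C(s^2+|\Theta|^2).$$
By (3.5), $\operatorname{tr}\mathcal B=\langle Y_\chi,\nu\rangle+O(s|\Theta|)$. Integrate over $\Sigma$ and apply the divergence theorem with (3.4), noting that $\kappa^{(n-2)/2}\chi^0\ge\frac12$. Then (3.6) and (3.3) give the proposition. ∎

## 4 Penalized minimizers of small volume have small diameter

Fix a smooth proper function $\phi\ge0$ on $M$ with $|\nabla\phi|\le2$, for instance a smoothing of the distance from a point. Let $\Psi$ be continuous, increasing and concave on $[0,2v_0]$, with $\Psi(0)=0$. Define a concave function on $[0,\infty)$ by
$$\Phi(v)=\Psi(v)\quad(v\le v_0),\qquad\Phi(v)=\Psi(v_0)(2-v/v_0)\quad(v\ge v_0).$$
For $s\in[0,1]$, consider on sets of finite volume the functional
$$J_s(E)=P(E)-\Phi(V(E))+s\int_E\phi .$$

**Lemma 4.1.** *There are $\varepsilon_1,R>0$, depending only on $n$, with the following property. Suppose that $M$ has $(\rho,L)$-charts, that $v_0=\omega_nr_0^n$ with $r_0\le\varepsilon_1\min\{\rho,L^{-1}\}$, and that $\Psi\le(1+\varepsilon_1)I_0$.*

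* **(a)** *If some set $E$ with $0<V(E)\le v_0$ has $P(E)<\Psi(V(E))$, then for some $s>0$ the functional $J_s$ attains a negative minimum.*
* **(b)** *Let $\Omega$ minimize $J_s$, with $J_s(\Omega)\le0$ and $V(\Omega)=v=\omega_nr^n>0$. Then $v\le2v_0$ and $P(\Omega)\le\Psi(v)$, the latter strictly if $J_s(\Omega)<0$. Up to a null set, $\Omega$ lies in a ball of radius $Rr$.*

*Proof.* (a) By the coarea formula, we may intersect $E$ with a suitable large ball and keep the strict inequality. Then $J_s(E)<0$ for small $s>0$. Sets with $J_s<0$ have volume less than $2v_0$, and their perimeter and $s\int\phi$ are at most $\Psi(v_0)$. Since $\phi$ is proper, a minimizing sequence is precompact in $L^1(M)$. Lower semicontinuity gives a minimizer.

(b) The first two assertions follow from $P(\Omega)\le\Phi(v)$. Rescale the metric and the functional so that $r=1$. Then $P(\Omega)\le(1+\varepsilon_1)n\omega_n$. By concavity, every chord of $\Phi$ with an endpoint at $v$ has slope between $-\Psi(v_0)/v_0$ and $\Phi(v)/v$. So
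$$|\Phi(v')-\Phi(v)|\le4n\,|v'-v|\qquad\text{for all }v'\ge0.\tag{4.1}$$

Let $T$ be a large dimensional constant, to be chosen. Take $\varepsilon_1\le1/T$ so small that $(1-1/T)\xi\le g\le(1+1/T)\xi$ on $B_{10T}$ in each rescaled chart.

**Step 1: concentration.** A maximal $T/4$-separated net yields a Lipschitz partition of unity $\{\chi_i\}$, subordinate to balls of radius $T$, with $\sum|\nabla\chi_i|\le C/T$. Here $C=C(n)$, because volumes of balls at this scale are nearly Euclidean.

Put $c_n=n\omega_n^{1/n}$ and $m(E)=\sup_xV(E\cap B(x,T))$. Hölder's inequality gives $\|\chi_i1_E\|_{n/(n-1)}\ge m(E)^{-1/n}\int_E\chi_i$. Apply the Euclidean Sobolev inequality to each $\chi_i1_E$ in a chart, and sum:
$$(1-C/T)\,c_n\,m(E)^{-1/n}\,V(E)\le P(E)+\frac CT\,V(E).$$
For large $T$ this has two consequences. Since $m(E)\le V(E)$,
$$P(E)\ge\tfrac12c_nV(E)^{\frac{n-1}n}\qquad\text{whenever }V(E)\le\omega_n.\tag{4.2}$$
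Taking $E=\Omega$, we also find a point $x$ with $V(\Omega\setminus B(x,T))\le C/T$.

**Step 2: truncation.** Let $u(t)=V(\Omega\setminus B(x,t))$. For almost every $t$,
$$P(\Omega\cap B(x,t))+P(\Omega\setminus B(x,t))\le P(\Omega)-2u'(t).$$
Minimality, $\phi\ge0$ and (4.1) give $P(\Omega)\le P(\Omega\cap B(x,t))+4n\,u(t)$. With (4.2) we obtain
$$\tfrac12c_nu^{\frac{n-1}n}\le-2u'+4nu.$$
Fix $T$ so large that $4n\,u(T)^{1/n}\le c_n/4$. Then $(u^{1/n})'\le-c_n/(8n)$ for almost every $t\ge T$ with $u(t)>0$. Hence $u(T+8)=0$, and we take $R=T+8$. ∎

## 5 Isoperimetric comparison

*Proof of Theorem 1.* Let $\Psi(v)$ be the right side of the claimed inequality, and let $r_0=\varepsilon_n\min\{\rho,L^{-1},|S|^{-1/2}\}$. Once $C_n$ is fixed, $\Psi$ satisfies the hypotheses of Lemma 4.1 if $\varepsilon_n$ is small.

If the theorem fails, that lemma gives a set $\Omega$ of volume $v=\omega_nr^n\le2v_0$, contained in a ball $B(x,Rr)$, with $P(\Omega)<\Psi(v)$. Dilate the chart at $x$, and rescale the metric accordingly, so that $\Omega$ has Euclidean volume $\omega_n$. For small $\varepsilon_n$ we have $\Omega\subset B_{2R}$, and Lemma 3.1 applies with $\eta\le C(n)Lr$. Returning to the original scale,
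$$P(\Omega)\ge I_0(v)\big(1-\gamma_nSr^2-C'(n)L^2r^2\big).$$
Choosing $C_n=C'(n)$, and then $\varepsilon_n$, gives a contradiction. ∎

**Lemma 5.1.** *If $M\in\mathcal R(\Lambda)$ and $Sc_g\le n(n-1)\Lambda$, then $M$ has $(\rho,Q\rho\log\frac1\rho)$-charts for all $\rho\le1/Q$, where $Q=Q(n,\Lambda)$.*

*Proof.* The two curvature bounds give $|Ric_g|\le C$, so Theorem 2.2 applies. In its charts $g$ is bounded in $C^{1,1/2}$, and
$$g^{lm}\partial_l\partial_mg_{ij}=-2Ric_{ij}+O(|\partial g|^2).$$
Let $u$ be the product of $g_{ij}$ with a fixed cutoff equal to $1$ near $0$, and let $f=\Delta_\xi u$. Since $g(0)=\xi$, we have $|f|\le C+C|x||\partial^2g|$. The $W^{2,2n}$ bound then gives $t^{-n}\int_{B_t}|f|^{2n}\le C$ for every $t$.

Write $u$ as the Newtonian potential of $f$. For small $t=|x|$,
$$|\nabla u(x)-\nabla u(0)|\le C\int_{B_{2t}}\big(|x-y|^{1-n}+|y|^{1-n}\big)|f(y)|\,dy+Ct\int_{|y|>2t}\frac{|f(y)|}{|y|^n}\,dy.$$
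The first term is at most $Ct$, by Hölder's inequality. In the second, each of the $O(\log\frac1t)$ dyadic annuli contributes at most $Ct$. A quadratic change of coordinates makes $\partial g(0)=0$ and preserves this estimate. ∎

*Proof of Theorem 2.* We begin with the quantitative statement. Apply Theorem 1 with $S=n(n-1)k-\delta$, $\rho=r/\varepsilon_n$ and $L=Q\rho\log\frac1\rho$. By (2.1), for $r\le c(n,\Lambda)$,
$$\frac{I_M(v)-I_k(v)}{I_0(v)}\ge r^2\big(\gamma_n\delta-Cr^2\log^2r\big).$$
This is positive when $r^2\le c\,\delta/\log^2\delta$.

If (3) holds, or if $\operatorname{inj}_M>0$, then $M\in\mathcal R(\Lambda)$ for large $\Lambda$, so (1) follows. Clearly (2) implies (3).

Assume (1). The Bishop–Gromov inequalities give, uniformly in $x$ as $t\to0$,
$$V(B(x,t))\le(1+o(1))\,\omega_nt^n,\qquad P(B(x,t))\le(1+o(1))\,\frac nt\,V(B(x,t)).$$
By (1), the perimeter is also at least $(1-o(1))\,n\omega_n^{1/n}V(B(x,t))^{(n-1)/n}$. Hence $V(B(x,t))\ge(1-o(1))\,\omega_nt^n$, which proves (2). ∎

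*Proof of Theorem 3.* We use the functionals of Section 4 with $\Psi=I_k$.

**Claim.** *There is $c=c(n,\Lambda)$ such that, if $v_0\le ca^{n/2}$, every minimizer $\Omega$ of $J_s$ with $V(\Omega)>0$ and $J_s(\Omega)\le0$ is isometric to a model ball. In particular $P(\Omega)=I_k(V(\Omega))$.*

By Lemmas 5.1 and 4.1, the Claim gives the comparison for volumes up to $ca^{n/2}$. Now take $v_0=\frac12ca^{n/2}$. Then $J_0\ge0$, so a set of volume at most $v_0$ which realizes equality minimizes $J_0$. The Claim then gives the rigidity statement. It remains to prove the Claim.

Suppose it fails along a sequence $M_j,k_j,a_j,s_j,\Omega_j$ with $v_{0,j}/a_j^{n/2}\to0$. Write $V(\Omega_j)=\omega_nr_j^n$, so that $r_j^2/a_j\to0$. By (2.4) and the lower Ricci bound, $a_j|F_j|^2\le n^2\Lambda$, where $F_j=Rm-Rm_{k_j}$.

Rescale so that $V(\Omega_j)=\omega_n$, keeping the same notation for the rescaled objects. Then $k_j\to0$, $\sup|F_j|\to0$, and
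$$n(n-1)k_j-Sc_{g_j}\ge\frac{a_j}{r_j^2}\,|F_j|^2.\tag{5.1}$$
The last term of the functional becomes $\int_Eq_j$, where $q_j\ge0$, $|\nabla q_j|\le2r_j^2$ and $\int_{\Omega_j}q_j\le C$.

**Step 1: the minimizers are nearly round.** By Lemma 4.1 and Theorem 2.2, we may regard $\Omega_j$ as a subset of $B_{2R}\subset\mathbb R^n$, with $g_j\to\xi$ in $C^{1,1/2}_{loc}$. Since $P(\Omega_j)\le n\omega_n+o(1)$, a subsequence converges in $L^1$ to a Euclidean isoperimetric set. After a translation, this set is $B_1$.

The functions $q_j$ are uniformly bounded on $B_{6R}$. By (4.1), therefore,
$$P(\Omega_j)\le P(E)+C\,V(E\triangle\Omega_j)\qquad\text{for all }E\subset B_{6R}.$$
We use the standard regularity theorem for such almost minimizers. If the metrics converge in $C^1$ and the sets converge in $L^1$ to a ball, then their boundaries are eventually radial graphs of functions $u_j$ tending to $0$ in $C^{1,\beta}$, for some $\beta\in(0,\frac12)$. This follows from the density estimates and the $\varepsilon$-regularity theorem for elliptic integrands [Bo, DS]; compare [CL] and [MJ, Theorem 2.2].

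Volume-preserving variations give $H+q_j=\mu_j$ on $\partial\Omega_j$, for a constant $\mu_j$. Variations that change the volume give
$$\Phi'_+(\omega_n)\le\mu_j\le\Phi'_-(\omega_n).$$
So $\mu_j$ is bounded, and $\partial\Omega_j$ is smooth by elliptic regularity. The equation for $u_j$ is uniformly elliptic, with coefficients and right side bounded in $C^{0,\beta}$. Schauder estimates bound $u_j$ in $C^{2,\beta}$, so $u_j\to0$ in $C^2$.

In particular $H\to n-1$, and so $\Phi'_-(\omega_n)>0$. Thus $V(\Omega_j)\le v_{0,j}$, and
$$H\le\mu_j\le I_{k_j}'(\omega_n)=:(n-1)\lambda_j,\qquad\lambda_j\to1.$$

**Step 2: rigidity.** For large $j$, Proposition 3.2 applies. By (5.1), its error term is at most $\frac18\int_{\Omega_j}(n(n-1)k_j-Sc_{g_j})$. Using $P(\Omega_j)\le I_{k_j}(\omega_n)$ and (2.2), we get
$$n\omega_n+\frac1{16}\int_{\partial\Omega_j}|U|^2+\frac18\int_{\Omega_j}\big(n(n-1)k_j-Sc_{g_j}\big)\le(\lambda_j^2+k_j)^{\frac{n-1}2}P(\Omega_j)\le n\omega_n.$$
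Hence $P(\Omega_j)=I_{k_j}(\omega_n)$ and $A=\lambda_j\mathrm{Id}$. By (5.1), also $F_j=0$ in $\Omega_j$.

Being simply connected, $\overline\Omega_j$ immerses isometrically in $\mathbb M^n_{k_j}$. Its image has diameter at most $3$, so it lies in an open hemisphere if $k_j>0$. The boundary covers a geodesic sphere with principal curvatures $\lambda_j$, and it covers it once because the areas agree. By degree theory, the immersion is an isometry onto the enclosed ball. This contradicts the choice of the sequence. ∎

*Proof of Corollary 2.* In either case $|Rm-Rm_k|\le C(n)\,(n(n-1)k-Sc_g)$. The right side is at most $C(n,\Lambda)$, by the lower Ricci bound. So (2.4) holds with $a=a(n,\Lambda)$. ∎

## 6 Asymptotic expansion of the profile and Sobolev inequalities

*Proof of Corollary 1.* By Lemma 5.1, manifolds in $\mathcal R(\Lambda)$ with $S_g<\infty$ have $C^1$ bounded geometry. Theorem 1, with $L$ arbitrarily small, gives the lower bound in the expansion. Small geodesic balls about a fixed point $x$ have perimeter $I_0(v)(1-\gamma_nSc_g(x)r^2+o(r^2))$. Letting $Sc_g(x)$ approach $S_g$ gives the upper bound.

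In the $C^{1,\alpha}$ case take $S=n(n-1)k-\delta$, $\rho=r/\varepsilon_n$ and $L=Q\rho^\alpha$. Theorem 1 and (2.1) give $I_M-I_k\ge I_0\,r^2(\gamma_n\delta-Cr^{2\alpha})$. ∎

*Proof of Corollary 3.* We combine the splitting used in [MNQ] with symmetrization onto a sphere, as in [BM].

By Theorem 1 and (2.1), there are $k_1,v_1>0$ with $I_M\ge I_{k_1}$ on $(0,v_1]$. The model profile decreases as the curvature increases. So we may choose $k\ge k_1$ such that the sphere $\mathbb M^n_k$ has total volume $m<v_1$, and then $I_M\ge I_k$ on $(0,m)$.

By density, take $u\in C_c^\infty(M)$. Let $u^*$ be the decreasing rearrangement of $|u|$. Let $\tilde u$ be the radially decreasing function on $\mathbb M^n_k$ whose rearrangement is $u^*|_{(0,m)}$. The Pólya–Szegő inequality gives
$$\|\nabla\tilde u\|_p^p=\int_0^m|I_k\,(u^*)'|^p\le\|\nabla u\|_p^p,$$
and clearly $\|\tilde u\|_p\le\|u\|_p$. Since $u^*(m)\le m^{-1/p}\|u\|_p$,
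$$\|u\|_q^q\le\|\tilde u\|_q^q+u^*(m)^{q-p}\|u\|_p^p\le\|\tilde u\|_q^q+C\|u\|_p^q.$$
As $\beta\le q$, it follows that $\|u\|_q^\beta\le\|\tilde u\|_q^\beta+C\|u\|_p^\beta$. Inequality (2.5) holds on every compact manifold [Dr1, AL]. Applying it to $\tilde u$ finishes the proof. ∎

## 7 Examples and the proof of Theorem 4

For functions $s,\varphi$ of $x_1$, consider on $\mathbb R^n$ the metric
$$g=dx_1^2+\sum_{i,j=2}^3G_{ij}\,dx_idx_j+\sum_{i>3}dx_i^2,\qquad G=\sqrt{1+s^2}\,\mathrm{Id}+s\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix}.$$
Since $\det G=1$, its volume is Lebesgue measure, and
$$Sc_g=-\tfrac14\operatorname{tr}\big((G^{-1}G')^2\big)=-\tfrac12\Big(s^2\varphi'^2+\frac{s'^2}{1+s^2}\Big).$$

**Example 7.1 (proof of (a)).** Take $s=\frac12(1+x_1^2)^{-1/2}$, and choose $\varphi'$ so that $Sc_g\equiv-1$. Then $G$, $G^{-1}$ and $G'$ are bounded. So the metric is complete, has $(\rho,L)$-charts, and has $\theta=1$. Since $G\to\mathrm{Id}$ as $x_1\to\infty$, translating Euclidean balls to infinity gives $I_M\le I_0$. The comparison therefore fails for every $k$ with $-1<n(n-1)k<0$.

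**Example 7.2 (the power ranges in (b), and (c)).** Take $s$ constant and $\varphi=x_1/\ell$, where $0<s\le\ell$ and $\ell$ is small. Then $Sc_g=-s^2/(2\ell^2)$.

Fix $\psi\in C_c^\infty(\mathbb R^n)$ equal to $-|x|^2$ on $B_1$. Put $\hat g=e^{2b\psi}g$ with $b=c_1s^2/\ell^2$. If $c_1=c_1(n)$ is small, the conformal change formulas give
$$Sc_{\hat g}\le-\frac{s^2}{8\ell^2},\qquad|Rm_{\hat g}|\le\frac{Cs}{\ell^2}.$$

Consider the Euclidean ball $B_t$ with $t\le1$. The term of order $s$ in its $g$-perimeter integrates to zero, by rotational symmetry in $(x_2,x_3)$, because the matrix multiplying $s$ is traceless. Hence
$$P_{\hat g}(B_t)=n\omega_nt^{n-1}\big(1-(n-1)bt^2+O(s^2+b^2t^4)\big),$$
$$V_{\hat g}(B_t)=\omega_nt^n\Big(1-\frac{n^2}{n+2}bt^2+O(b^2t^4)\Big).$$
It follows that
$$\frac{P_{\hat g}(B_t)}{I_0(V_{\hat g}(B_t))}=1-\frac{2(n-1)}{n+2}\,bt^2+O(s^2+b^2t^4).$$
Take $t=T\ell$ with $T=T(n)$ large, so that $bt^2=c_1T^2s^2$. For small $\ell$ the ratio is less than $1$. So the comparison with $k=0$ fails at a volume at most $C\ell^n$. We now choose $s$.

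* With $s=\ell^{1+\alpha}$, the metrics have uniformly $C^{1,\alpha}$ bounded geometry, and we may take $\delta=\ell^{2\alpha}/8$. The comparison fails at a volume at most $C\delta^{n/(2\alpha)}$.
* With $s=\ell^2$, the curvature is uniformly bounded and the metrics are uniformly close to $\xi$. So the injectivity radii are uniformly positive [CGT]. Here $\delta=\ell^2/8$, and (2.4) holds with $a=c\ell^2$. The comparison fails at a volume of order $\delta^{n/2}$, which is also of order $a^{n/2}$.
* Given $q>2$ and $\ell$, take $s\le\ell^2$ so small that $Sc_{\hat g}+|Rm_{\hat g}|^q\le0$. These metrics lie in a fixed class $\mathcal R(\Lambda)$, and $\ell$ is arbitrarily small. This proves (c).

**Example 7.3 (the logarithm in (b)).** Let $n\ge4$. Take a Ricci-flat metric $g_*$ with nonzero curvature at a point, such as the product of the Eguchi–Hanson metric with $\mathbb R^{n-4}$. In normal coordinates at that point,
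$$g_*=\xi+w+e,$$
where $w$ is quadratic and $e$ vanishes to third order. The tensor $w$ is traceless, divergence free and harmonic, and $w(x,\cdot)=e(x,\cdot)=0$.

Fix a small $\mu>0$. For small $t$ put $m=\log\frac1t$, and write $\varrho=|x|$. Choose a smooth function $\beta(\varrho)$, equal to $m$ on $[0,4t]$ and to $0$ on $[1,\infty)$, with
$$0\le\beta\le C\log\tfrac1\varrho\ \text{ on }(0,1],\qquad|\varrho\beta'|+|\varrho^2\beta''|\le C.$$
Let $\chi$ be a cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define
$$\tilde g(x)=\xi+\mu\beta(\varrho)\,w(x)+\chi(\varrho/t)\,e(\sqrt{\mu m}\,x).$$
On $B_{2t}$ this is a dilate of $g_*$, hence Ricci flat. Outside $B_1$ it is Euclidean. The function $\varrho$ is the $\tilde g$-distance from $0$.

The tensor $\beta w$ is traceless and divergence free, and
$$\Delta(\beta w)=\big(\beta''+(n+3)\beta'/\varrho\big)w$$
is bounded. So its linear contribution to the Ricci tensor is $O(\mu)$. On $B_1$ the nonlinear terms are $O(\mu^2\varrho^2(1+|\log\varrho|)^2)$, and the term containing $e$ contributes $O(m^{3/2}t)$. Thus $|Ric_{\tilde g}|+|\partial\tilde g|\le C\mu$ for small $t$.

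We now correct the scalar curvature. Let $f(\varrho)=f_0(\varrho/t)\chi(\varrho)$, where $f_0$ is smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\psi$ be the radial solution of $\Delta_\xi\psi=f$ with $\psi(0)=0$. It is bounded in $C^2$ uniformly in $t$, and it vanishes on $B_t$. On $B_1$ we have $0\le\psi'\le\varrho f$. Hence $\Delta_{\tilde g}\psi\ge f/2$ everywhere if $\mu$ is small.

The metric $\hat g=e^{2\psi}\tilde g$ therefore satisfies
$$e^{2\psi}Sc_{\hat g}\le Sc_{\tilde g}-(n-1)f\le0.$$
These metrics are uniformly equivalent to $\xi$, uniformly Lipschitz, and have uniformly bounded Ricci curvature. So they lie in a fixed class $\mathcal R(\Lambda)$.

By Gray's expansion [Gr], a small $g_*$-ball of radius $u$ has volume $\omega_nu^n(1-c_*u^4+\cdots)$ with $c_*>0$. Its ratio $P/I_0(V)$ is therefore $1-\frac{5c_*}nu^4+\cdots$. The ball $(B_t,\hat g)$ is a dilate of this ball with $u=\sqrt{\mu m}\,t$. So
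$$P_{\hat g}(B_t)\le I_0(V_{\hat g}(B_t))\,\big(1-c\,t^4\log^2t\big).$$
Take $n(n-1)k=\delta=c'\,t^2\log^2t$ with $c'$ small. By (2.1), the comparison fails at a volume at most $C(\delta/\log^2\delta)^{n/2}$.

**Example 7.4 (proof of (d)).** The Kummer construction [Do] gives Ricci-flat metrics on the K3 surface converging to the flat orbifold $T^4/\pm1$, smoothly away from its singular points. Join such a sequence into a chain by connected sums at regular points, using necks of a fixed size. The result is complete and noncollapsed, with bounded Ricci curvature. Balls of a fixed small radius about the degenerating points have volume ratio tending to $\frac12$, so $\theta\le\frac12$. The same holds for the product with $\mathbb R^{n-4}$. By Theorem 2, the comparison fails for every $k$ with $n(n-1)k>S_g$. ∎

## References

[ADNR1] M. Agnoletto, M. F. Da Silva, S. Nardulli, R. Resende, A proof of the Cartan–Hadamard conjecture for small volumes under a Ricci curvature lower bound, arXiv:2609.17093.

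[ADNR2] M. Agnoletto, M. F. Da Silva, S. Nardulli, R. Resende, The generalized Cartan–Hadamard conjecture, arXiv:2610.37817.

[AL] T. Aubin, Y. Y. Li, On the best Sobolev inequality, *J. Math. Pures Appl.* 78 (1999), 353–387.

[An] M. T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, *Invent. Math.* 102 (1990), 429–445.

[APPS] G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds, arXiv:2208.03739.

[BM] P. Bérard, D. Meyer, Inégalités isopérimétriques et applications, *Ann. Sci. École Norm. Sup.* 15 (1982), 513–541.

[Bo] E. Bombieri, Regularity theory for almost minimal currents, *Arch. Rational Mech. Anal.* 78 (1982), 99–130.

[CGT] J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, *J. Differential Geom.* 17 (1982), 15–53.

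[CGW] S. Chen, M. Ghomi, P. Wang, The isoperimetric inequality and CMC hypersurfaces in Cartan–Hadamard manifolds, arXiv:2609.20517.

[CL] M. Cicalese, G. P. Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, *Arch. Ration. Mech. Anal.* 206 (2012), 617–643.

[Do] S. K. Donaldson, Calabi–Yau metrics on Kummer surfaces as a gluing problem, arXiv:1007.4218.

[Dr1] O. Druet, The best constants problem in Sobolev inequalities, *Math. Ann.* 314 (1999), 327–346.

[Dr2] O. Druet, Sharp local isoperimetric inequalities involving the scalar curvature, *Proc. Amer. Math. Soc.* 130 (2002), 2351–2361.

[DS] F. Duzaar, K. Steffen, Optimal interior and boundary regularity for almost minimizers to elliptic variational integrals, *J. Reine Angew. Math.* 546 (2002), 73–138.

[FJ] N. Fusco, V. Julin, A strong form of the quantitative isoperimetric inequality, *Calc. Var. Partial Differential Equations* 50 (2014), 925–937.

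[Gr] A. Gray, The volume of a small geodesic ball of a Riemannian manifold, *Michigan Math. J.* 20 (1973), 329–344.

[HV] E. Hebey, M. Vaugon, The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds, *Duke Math. J.* 79 (1995), 235–279.

[Kl] B. Kleiner, An isoperimetric comparison theorem, *Invent. Math.* 108 (1992), 37–47.

[MJ] F. Morgan, D. L. Johnson, Some sharp isoperimetric theorems for Riemannian manifolds, *Indiana Univ. Math. J.* 49 (2000), 1017–1041.

[MNQ] C. Morpurgo, S. Nardulli, L. Qin, Sharp Sobolev inequalities on noncompact Riemannian manifolds with bounded Ricci curvature, arXiv:2602.06648.

[MT] P. Miao, L.-F. Tam, On the volume functional of compact manifolds with boundary with constant scalar curvature, *Calc. Var. Partial Differential Equations* 36 (2009), 141–171.

[NO] S. Nardulli, L. E. Osorio Acevedo, Sharp isoperimetric inequalities for small volumes in complete noncompact Riemannian manifolds of bounded geometry involving the scalar curvature, arXiv:1611.01638 (2016); *Int. Math. Res. Not.* (2020).

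[OAI] OpenAI, Generalized Cartan–Hadamard isoperimetry and Euclidean equality rigidity, preprint (2026), github.com/openai/math.

[Uh] K. Uhlenbeck, Removable singularities in Yang–Mills fields, *Comm. Math. Phys.* 83 (1982), 11–29.

[WW] C. Wang, Z. Wang, Distributional scalar curvature and small ball volumes, arXiv:2611.39757.
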